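\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Compactness of multi-pulse branches in lattice dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the connected components of the set of multi-pulse steady states of bistable lattice equations. For reversible planar maps with a loop of heteroclinic orbits, we show that the whole component of a well-separated $k$-pulse is compact, and that the required separation does not depend on $k$. For analytic maps no genericity assumption is needed, and the component is a closed curve or a point. For the discrete Nagumo equation on $\Z$ the same conclusion holds for every coupling strength and every solution with at least two peaks. On $\Z^2$ we prove that, below one fixed coupling strength, every multi-localized state lies on a component that is compact modulo translations. This confirms a conjecture of Bramburger for weak coupling.
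\end{abstract}

\section{Introduction}

A lattice equation with two stable homogeneous states typically has many steady states that are close to one of them on finitely many sites and decay to the other at infinity. The review \cite{BHL} describes where such localized patterns occur and what is known about them. Our guiding example is the discrete Nagumo equation
\begin{equation}\label{Nagumo}
\dot U=d\Delta U+f(U,\mu),\qquad f(u,\mu)=u(u-\mu)(1-u),
\end{equation}
where $\Delta$ is the nearest-neighbour Laplacian on $\Z$ or $\Z^2$, $d>0$, and $\mu\in(0,1)$.

On $\Z$, solutions with a single plateau may \emph{snake}: the plateau grows without bound along a branch while $\mu$ oscillates. Bramburger and Sandstede \cite{BS1} explained this in terms of fronts, following the continuous theory of Beck et al.\ \cite{Beck}. Solutions with several plateaus behave differently. Knobloch et al.\ \cite{KLSW} showed in the continuous setting that $2$-pulses lie on closed curves, or \emph{isolas}. Bramburger \cite[Theorem~2.1]{B} treated $k$-pulses of reversible planar maps. His theorem gives, for each $k\ge2$, a number $M_k$ such that generically the $k$-pulses whose plateaus and gaps are all longer than $M_k$ lie on closed curves, or on branches that join pitchfork bifurcations on these curves. The proof is written for $k=2$ and outlined for larger $k$, and the result is applied to \eqref{Nagumo} for small $d$. To our knowledge it remains the strongest result on this question; the later paper \cite{RHB} concerns stability.

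On $\Z^2$, single patches were studied numerically in \cite{TD} and near $d=0$ in \cite{BS2}. It was conjectured in \cite[Section~5]{B} that all planar states with several regions of activation lie on isolas.

We prove three results.
\begin{enumerate}
\item In the setting of \cite{B}, one threshold $M$ serves for all $k$, and the entire connected component of a $k$-pulse is compact. The genericity assumption is removed for analytic maps and weakened for smooth ones (Theorem~\ref{thm:main}).
\item For \eqref{Nagumo} on $\Z$, every localized solution with at least two peaks lies on a compact component, for every $d>0$. Nothing is assumed about separation, fronts or nondegeneracy (Theorem~\ref{thm:line}).
\item For \eqref{Nagumo} on $\Z^2$ and $d<d_0$, every multi-localized solution lies on a component that is compact modulo translations. The constant $d_0$ does not depend on the pattern (Theorem~\ref{thm:plane}).
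\end{enumerate}

The proofs rest on quantities that cannot change along a branch. This use of nodal properties goes back to Crandall and Rabinowitz \cite{CR}, and was combined with reflection symmetry by Healey and Kielh\"ofer \cite{HK}. For restrictions on homoclinic bifurcations of planar maps, see \cite{SDM}. The fact that a homoclinic orbit cannot have two centres of symmetry is already used for symmetric $2$-pulses in \cite{B}. Our planar invariant comes from the method of moving planes \cite{GNN,MR}. We also borrow the doubling argument of \cite{PQS}, and a reduction about a flat front at the edge of its pinning interval in the spirit of \cite{HMP}.

Section~\ref{sec:main} states the results for maps, and Section~\ref{sec:lds} treats the Nagumo equation. The remaining proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} lists what is left open.

\section{Main Results}\label{sec:main}

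Let $F:\R^2\times\R\to\R^2$ be smooth, with $F(\cdot,\mu)$ a diffeomorphism for each $\mu$, and consider
\begin{equation}\label{Map}
u_{n+1}=F(u_n,\mu),
\end{equation}
where $\mu$ lies in a compact interval $J$. We also write $F$ for the map $(u,\mu)\mapsto(F(u,\mu),\mu)$. The first two hypotheses are those of \cite{B}.

\begin{hyp}\label{h1}
There is a linear involution $\cR$ of $\R^2$, whose fixed set is a line, such that $F^{-1}=\cR F\cR$.
\end{hyp}

\begin{hyp}\label{h2}
For all $\mu\in J$, the distinct points $0,u_*\in\mathrm{Fix}(\cR)$ are hyperbolic fixed points with positive multipliers.
\end{hyp}

Let $\cH\subset\ell^\infty\times J$ be the set of pairs $(u,\mu)$ in which $u\neq0$ is an orbit homoclinic to $0$. Choose a linear functional $\sigma$ with kernel $\mathrm{Fix}(\cR)$, so that $\sigma\cR=-\sigma$. An orbit has a \emph{crossing} at time $n$ if $\sigma(u_n)=0$, and at time $n+\frac12$ if $\sigma(u_n)\sigma(u_{n+1})<0$.

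\begin{thm}\label{thm:cross}
Assume Hypotheses~\ref{h1} and \ref{h2}. On each connected component of $\cH$ the number of crossings is finite and constant. If it is at least two, then all crossing times are constant, except that the middle one, when there is one, may vary in an interval of length one.
\end{thm}

Next let $\cW^u=\bigcup_\mu W^u(0,\mu)\times\{\mu\}$ and $\cW^s=\bigcup_\mu W^s(u_*,\mu)\times\{\mu\}$.

\begin{hyp}\label{h3}
The surfaces $\cW^u$ and $\cW^s$ intersect transversely along a smooth connected curve $\Gamma\subset\R^2\times\mathring J$, which becomes a simple closed curve when points on the same orbit are identified.
\end{hyp}

This is the heteroclinic loop of \cite{B,BS1}; the transversality is the gradient condition in \cite[Lemma~4.3]{B}. We do not require tangencies at fixed $\mu$ to be quadratic.

The half of $\cW^s$ that contains $\Gamma$ is a strip $\R\times J$ on which $F$ acts as a unit shift. A simple closed curve winds at most once around the quotient annulus. So $\Gamma$ has a parametrization $\gamma$ with either $\gamma(\theta+1)=\gamma(\theta)$ or $\gamma(\theta+1)=F\gamma(\theta)$. As in \cite{BS1} we speak of a \emph{$0$-loop} or a \emph{$1$-loop}; single pulses snake in the second case. Let $\nu(\theta)$ be the $\mu$-component of $\gamma(\theta)$. It has period one.

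\begin{hyp}\label{h4}
At least one of the following holds: {\rm(i)} $F$ is real-analytic; {\rm(ii)} $\nu$ attains its maximum once per period and its minimum once per period; {\rm(iii)} $\Gamma$ is a $0$-loop.
\end{hyp}

The genericity assumption \cite[Hypothesis~4]{B} asks that all folds of the loop occur at different parameter values, and so implies (ii).

A \emph{$k$-pulse along $\Gamma$} is a homoclinic orbit that makes $2k$ transitions between small neighbourhoods of $0$ and $u_*$, alternately through a thin tube around $\Gamma$ and through its mirror image. Its \emph{lengths} $N_1,\dots,N_{2k-1}$ are the times between transitions. Odd indices correspond to plateaus and even indices to gaps. The neighbourhoods and the tube are fixed in \S\ref{sec:pulses}, independently of $k$. We call a point of $\cH$ \emph{regular} if the linearization of \eqref{Map} with respect to $(u,\mu)$ is onto.

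\begin{thm}\label{thm:main}
Assume Hypotheses~\ref{h1}--\ref{h4}. There is $M$ with the following property. Let $k\geq2$ be arbitrary, and let $\cC$ be the component in $\cH$ of a $k$-pulse along $\Gamma$ with $N_1,\dots,N_{2k-1}\ge M$.
\begin{enumerate}
\item (Compactness) $\cC$ is a compact subset of $\ell^\infty\times\mathring J$ and consists of $k$-pulses along $\Gamma$.
\item (Regular case) If all points of $\cC$ are regular, then $\cC$ is a smooth simple closed curve.
\item (Analytic case) If $F$ is real-analytic, then $\cC$ is a point or a closed, piecewise analytic curve with finitely many self-intersections.
\end{enumerate}
\end{thm}

The set $\cC$ includes every secondary branch, such as those created at the pitchfork bifurcations found in \cite{B}.

The pulses in the theorem exist with a threshold that is also independent of $k$. Indeed, if $\mu$ is a regular value in the range of $\nu$, then the two saddles, the orbits of $\Gamma$ at $\mu$ and their mirror images form a hyperbolic set. By the shadowing lemma \cite[\S18.1]{KH}, every finite alternating sequence of these fronts and backs that starts and ends at $0$, with sufficiently long waiting times, is followed by a transverse homoclinic orbit. The component of such an orbit is not a point.

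\section{Application to Lattice Dynamical Systems}\label{sec:lds}

For $i=1,2$ let $\cS_i\subset\ell^\infty(\Z^i)\times(0,1)$ be the set of nonzero solutions of
\begin{equation}\label{Steady}
d\Delta U+f(U,\mu)=0
\end{equation}
that tend to zero at infinity. The maximum principle gives $0<U<1$. Moreover, $U\ge\mu$ at a local maximum and $U\le\mu$ at a local minimum.

\medskip\noindent{\bf The integer lattice.} Here $u_n=(U_n,U_{n+1})$ is an orbit of a polynomial map that satisfies Hypotheses~\ref{h1} and \ref{h2} on any compact $J\subset(0,1)$. The reverser swaps the coordinates, and $\sigma(u_n)=U_{n+1}-U_n$. Crossings therefore correspond to local extrema of $U$, where two equal neighbours count as one extremum. A \emph{peak} is a local maximum.

\begin{thm}\label{thm:line}
Let $d>0$, and let $\cC$ be the component in $\cS_1$ of a solution with $k\ge2$ peaks. Then $\cC$ is compact, and it is a point or a closed, piecewise analytic curve with finitely many self-intersections. All solutions in $\cC$ have $2k-1$ local extrema, and all but the middle one stay at fixed sites.
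\end{thm}

\begin{proof}
The last assertion is Theorem~\ref{thm:cross}. The shape of $\cC$ follows from compactness by Lemma~\ref{lem:curve} below. To prove compactness, let $a$ and $b\ge a+2$ be the sites of the first and last peaks. Throughout $\cC$, the differences $V_n=U_{n+1}-U_n$ satisfy
\begin{equation}\label{Signs}
V_n\ge0\ \ (n<a),\qquad V_a\le0\le V_{b-1},\qquad V_n\le0\ \ (n\ge b).
\end{equation}
Take a sequence $(U^j,\mu_j)\in\cC$ and pass to a pointwise limit $(U,\mu)$, with $\mu\in[0,1]$.

Suppose that $U$ is constant. Each $U^j$ has a local maximum and a local minimum in $[a,b]$, so $U\equiv\mu$. The sequence $V^j$ solves a linear recurrence whose coefficients converge. Hence a subsequence of $V^j/(|V^j_0|+|V^j_1|)$ converges to a nonzero solution of $d\Delta V+\mu(1-\mu)V=0$ that satisfies \eqref{Signs}. If $0<\mu<1$, every such solution changes sign on every half-line. If $\mu\in\{0,1\}$, then $V$ is affine and \eqref{Signs} forces $V=0$. Both cases are impossible.

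So $U$ is not constant. Then $0<\mu<1$, because otherwise $U$ would be bounded and either concave or convex. By \eqref{Signs}, $U_n$ decreases to a zero of $f$ as $n\to-\infty$. If this zero were $\mu$ or $1$, then $U$ would be bounded, nondecreasing and concave on a left half-line. It would be constant there, and hence everywhere. Thus $U_n\to0$ as $n\to-\infty$, and likewise as $n\to\infty$. Since the tails of $U^j$ are monotone outside $[a,b]$, the convergence is uniform, and $(U,\mu)\in\cC$.
\end{proof}

The condition $k\geq2$ is needed, since single pulses snake for small $d$ \cite{B,BS1}.

\medskip\noindent{\bf The square lattice.} We call $U$ \emph{multi-localized} if, for some $t$, the set $\{U>t\}\subset\Z^2$ is disconnected even when diagonal steps are allowed.

\begin{thm}\label{thm:plane}
There is $d_0>0$ such that, for $0<d<d_0$, every component of $\cS_2$ that contains a multi-localized solution is compact modulo lattice translations.
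\end{thm}

In particular the $\ell^2$-norm is bounded on the component, and $\mu$ stays away from $0$ and $1$. If all its points are regular, it is a closed curve modulo translations. No symmetry is assumed, and the regions of activation may have any size and shape.

\section{Proofs}\label{sec:proofs}

Theorems~\ref{thm:cross} and \ref{thm:main} are proved in \S\ref{sec:local}--\S\ref{sec:confine}. The proof of Theorem~\ref{thm:plane}, in \S\ref{sec:mirror}--\S\ref{sec:large}, is independent of them.

\subsection{Local Coordinates and Crossings}\label{sec:local}

\begin{lem}[{\cite[Lemmas~3.1 and 3.2]{BS1}}]\label{lem:local}
Near each of $0$ and $u_*$ there are smooth coordinates $(v^s,v^u)\in[-\delta,\delta]^2$, depending smoothly on $\mu\in J$, in which $\cR(v^s,v^u)=(v^u,v^s)$ and $F$ has the form
\[
v^s\mapsto(\lambda^{-1}+O(|v|))v^s,\qquad v^u\mapsto(\lambda+O(|v|))v^u,\qquad\lambda=\lambda(\mu)>1.
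\]
An orbit segment $v_0,\dots,v_N$ in this box is determined by $a=v^s_0$ and $b=v^u_N$. It satisfies $v^u_0=\psi_N(a,b,\mu)$ and $v^s_N=\psi_N(b,a,\mu)$, where $\|\psi_N\|_{C^1}\le C\eta^N$ for some $\eta\in(0,1)$.
\end{lem}

Call the boxes $B_0$ and $B_*$. For small $\delta$ they are disjoint, and in each of them $F$ preserves the signs of the coordinates, contracts $|v^s|$ and expands $|v^u|$. Then $\sum|v_n|$ is bounded along segments, so
\begin{equation}\label{Rates}
v^s_n\asymp a\lambda^{-n},\qquad v^u_n\asymp b\lambda^{n-N},
\end{equation}
with constants independent of $N$.

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
The tails of a homoclinic orbit lie on half-axes of $B_0$, where $\sigma$ has a fixed sign. So all crossings occur in a finite window, which can be chosen locally constant on $\cH$. If $\sigma(u_n)\ne0$ for all $n$, the crossings are therefore constant near $(u,\mu)$.

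If $\sigma(u_c)=0$, then $u_{c+n}=\cR u_{c-n}$ for all $n$. There is no second such $c$, since $u$ is not periodic. Hence $\sigma(u_{c+1})=-\sigma(u_{c-1})\neq0$. For nearby orbits the crossing at $c$ becomes a single crossing at $c$ or $c\pm\frac12$, and the others do not move. By symmetry, $c$ is the middle crossing and is the mean of the first and last.

Thus the number of crossings is locally constant. If it is at least two, so are all crossing times other than the middle one, and so is the mean $\bar c$ of the first and last. The set where the middle crossing lies within $\frac12$ of $\bar c$ is open and closed. Off this set the middle crossing is locally constant.
\end{proof}

\begin{lem}\label{lem:curve}
Every compact component $\cC\subset\ell^\infty\times\mathring J$ of $\cH$ satisfies statements (2) and (3) of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
Parametrize $W^u_{\rm loc}(0,\mu)$ by $\xi$, iterate a fixed large number of times, and let $H(\xi,\mu)$ be the $v^u$-coordinate of the result. Locally $\cH$ is the zero set of $H$, and regularity means $\nabla H\ne0$. This gives (2).

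If $F$ is analytic, $H$ can be chosen analytic. By the identity theorem, the points near which $H$ vanishes identically form an open and closed subset of $\cC$. This subset does not contain a point where $\mu$ is largest, so it is empty. By the Newton--Puiseux theorem, the zero set of $H$ near any of its points is that point alone or a finite union of analytic arcs passing through it. So $\cC$ is a point or a finite connected graph with all degrees even. An Eulerian circuit gives (3).
\end{proof}

\subsection{Pulses Along $\Gamma$}\label{sec:pulses}

Choose signs so that the orbits of $\Gamma$ leave $0$ with $v^u>0$ and approach $u_*$ with $v^s>0$. In case (ii), choose the origin of $\theta$ away from the global extrema of $\nu$. Fix $m$ so that $F^{-n}\gamma([0,1])$ and $F^n\gamma([0,1])$ lie in the interiors of $B_0$ and $B_*$ for all $n\geq m-1$. Near $\gamma([0,1])$ put
\[
g=v^s\circ F^{-m},\qquad h=v^u\circ F^m.
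\]
These functions vanish on $\cW^u$ and $\cW^s$ respectively. Extend $\theta$ smoothly off the curve. For a $0$-loop it is circle-valued. For a $1$-loop we extend it first near $\gamma(0)$, then near $\gamma(1)$ by the rule $\theta\circ F=\theta+1$, and then in between. By Hypothesis~\ref{h3}, $(\theta,g,h)$ are coordinates on a thin tube
\[
\Sigma=\{0\le\theta\le1,\ |g|\le\delta',\ |h|\le\delta'\}\subset\R^2\times\mathring J.
\]
We write $\mu=\nu(\theta,g,h)$ on $\Sigma$, so that $\nu(\theta,0,0)=\nu(\theta)$.

A point $(u,\mu)\in\cH$ is a \emph{$k$-pulse along $\Gamma$} if there are integers $t_1<\dots<t_{2k}$, more than $2m$ apart, such that the following holds with $t_0=-\infty$ and $t_{2k+1}=\infty$.
\begin{itemize}
\item The point $z_j$, defined as $(u_{t_j},\mu)$ for odd $j$ and $(\cR u_{t_j},\mu)$ for even $j$, lies in $\Sigma$.
\item For $t_j+m\le n\le t_{j+1}-m$, we have $u_n\in B_*$ if $j$ is odd and $u_n\in B_0$ if $j$ is even.
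\end{itemize}
Let $(\theta_j,g_j,h_j)$ be the coordinates of $z_j$. The \emph{position} of the $j$th front is $x_j=t_j+(-1)^j\theta_j$ for a $1$-loop and $x_j=t_j$ for a $0$-loop. The lengths are $N_j=x_{j+1}-x_j$. By \eqref{Rates},
\begin{equation}\label{gh}
g_1=g_{2k}=0,\qquad 0<g_j\asymp\lambda_0^{-N'}\ \ (1<j<2k),\qquad 0<h_j\asymp\lambda_*^{-N''},
\end{equation}
where $N'$ and $N''$ are the lengths of the gap and the plateau next to front $j$, and $\lambda_0,\lambda_*$ are the unstable multipliers. We increase $\eta$ so that $\lambda_0^{-1},\lambda_*^{-1}\le\eta$ on $J$.

For fixed $t_1,\dots,t_{2k}$ these pulses form a compact set, because the conditions are closed and the tails decay uniformly. If all lengths are large, then $|g_j|,|h_j|\ll\delta'$ by \eqref{gh}, and the passages lie in the interiors of the boxes. For a $0$-loop this compact set is therefore open in $\cH$, which proves Theorem~\ref{thm:main}(1) in that case.

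From now on $\Gamma$ is a $1$-loop. Let $\cM$ be the set of $k$-pulses along $\Gamma$ with all $N_j\ge M_0$. The large constant $M_0$, and all other constants, are independent of $k\ge2$.

\begin{lem}\label{lem:M}
Each pulse in $\cM$ has exactly $2k-1$ crossings, at times $\frac12(x_j+x_{j+1})+O(1)$. The positions $x_j$ are well defined and continuous on $\cM$, and closed subsets of $\cM$ on which they are bounded are compact. Pulses with all $N_j>M_0$ are interior points of $\cM$ in $\cH$.
\end{lem}

\begin{proof}
An orbit from $0$ to $u_*$ is not symmetric, so $\sigma\neq0$ on $\Gamma$. Since $\Gamma$ is connected and $F$-invariant, $\sigma$ has one sign along all its orbits. For a thin tube there is thus no crossing within time $m$ of any $t_j$. In each finite passage through a box, $v^s-v^u$ decreases strictly and changes sign, and \eqref{Rates} locates the crossing.

Two admissible choices of $t_j$ lie between the same crossings. They differ by at most $2m$, since the boxes are disjoint. For a thin tube, $\Sigma$ is disjoint from $F^n\Sigma$ when $2\le n\le2m$, and meets $F\Sigma$ only at $\theta=1$. So both choices give the same $x_j$. The remaining claims follow from the observations before the lemma: when $\theta_j$ leaves $[0,1]$ under a perturbation, we change $t_j$ by one.
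\end{proof}

\begin{lem}\label{lem:sign}
The derivative $\partial_g\nu(\theta,0,0)$ is nonzero and has the same sign at all global maxima and global minima of $\nu(\theta)$. The same is true of $\partial_h\nu(\theta,0,0)$.
\end{lem}

\begin{proof}
The function $\mu$ has no critical points on $\cW^s$, so $\partial_g\nu\ne0$ where $\nu'=0$. The periodic curve $\Gamma$ divides the strip $\R\times J\subset\cW^s$ into an upper and a lower part. The sign of $g$ is preserved by $F$, so near $\Gamma$ the side $g>0$ always lies in the same part. Points just above a global maximum lie in the upper part, and points just below a global minimum lie in the lower part. So at all these extrema $\partial_g\nu$ is positive if $g>0$ is the upper side, and negative otherwise. For $h$, argue on $\cW^u$.
\end{proof}

Replacing $\mu$ by $-\mu$ if necessary, we assume that $\partial_g\nu<0$ at the global extrema.

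\subsection{Confinement of the Fronts}\label{sec:confine}

Theorem~\ref{thm:cross} fixes the midpoints of the plateaus and gaps. It still allows all plateaus to grow while all gaps shrink, or the reverse. We exclude this first at the left end of the pulse.

\begin{lem}\label{lem:first}
If $M_0$ is large, then $x_1$ varies by at most $2$ on each connected subset of $\cM$.
\end{lem}

\begin{proof}
\emph{Case (ii).} Let $I\subset(0,1)$ be a compact interval around the maximizer of $\nu$ on which $\partial_g\nu<0$. Choose a regular value of $\nu$ slightly below the maximum, and let $\theta_L<\theta_R$ be its first and last preimages in $I$. We may assume that $\min_{[\theta_L,\theta_R]}\nu>\sup_{[0,1]\setminus I}\nu$. There is $\varepsilon>0$ such that, for $\theta\in I$,
\begin{equation}\label{Slope}
\nu(\theta)-\nu(\theta_R)\le-\varepsilon(\theta-\theta_R)\ \ \text{if }\theta\ge\theta_R,\qquad
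\nu(\theta)-\nu(\theta_L)\le-\varepsilon(\theta_L-\theta)\ \ \text{if }\theta\le\theta_L.
\end{equation}

Consider a pulse with $\theta_1\in[\theta_L,\theta_R]$. Since $\nu(\theta_2)-\nu(\theta_1)=O(\eta^{M_0})$, we have $\theta_2\in I$. Lemma~\ref{lem:local}, applied to the first plateau, gives $h_1=\psi_N(a_1,a_2,\mu)$ and $h_2=\psi_N(a_2,a_1,\mu)$ with $a_i=v^s(F^mz_i)$. As $a_i$ is a smooth function of $(\theta_i,g_i,h_i)$, it follows that
\[
|h_1-h_2|\le C\eta^{M_0}\big(|\theta_1-\theta_2|+g_2\big).
\]
Insert this in $\nu(\theta_1,0,h_1)=\nu(\theta_2,g_2,h_2)$. For large $M_0$ and some $c>0$ we obtain
\[
\nu(\theta_2)-\nu(\theta_1)+\varepsilon|\theta_2-\theta_1|\ge cg_2>0.
\]
The last inequality is where $k\ge2$ is used. Thus $\theta_2\ne\theta_1$. By \eqref{Slope}, $\theta_2<\theta_1$ when $\theta_1=\theta_R$, and $\theta_2>\theta_1$ when $\theta_1=\theta_L$.

For each integer $t$, the pulses with $x_1\in[t-\theta_R,t-\theta_L]$ therefore form two disjoint closed sets, according to the sign of $\theta_2-\theta_1$. Each set avoids one endpoint of the interval. So a connected subset of $\cM$ cannot have points on both sides of any such interval.

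\emph{Case (i).} We use the normal form of Moser and Webster \cite[\S\S3--4]{MW}. It applies to two holomorphic involutions, each fixing a hypersurface, whose product has multipliers $\lambda^{\pm1}$ with $|\lambda|\ne1$ transverse to their common fixed set. It provides holomorphic coordinates $(\xi_1,\xi_2,\zeta)$ in which each involution has the form $(\xi_1,\xi_2,\zeta)\mapsto(\Lambda\xi_2,\Lambda^{-1}\xi_1,\zeta)$, with $\Lambda$ a function of $\xi_1\xi_2$ and $\zeta$.

Apply this to $\cR$ and $\cR F$ near $(u_*,\max\nu)$. The real part of a multiple of $\xi_1\xi_2$ is an analytic function $E=v^sv^u(1+o(1))$ that is invariant under $F$ and $\cR$. Extend $E$ along orbits to a neighbourhood of the set $X\subset\Gamma$ where $\nu$ is maximal. There $(\theta,g,E)$ are coordinates, and $\mu$ is strictly decreasing in $g$.

Take a small compact subanalytic neighbourhood of $X$ in the analytic surface $\cW^u$ modulo $F$. In it, consider the points with $E>0$ that maximize $\mu$ on their level set of $E$. They form a subanalytic set that accumulates on $X$. By the curve selection lemma (see \cite{BM}), this set contains a short arc issuing from $X$.

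The point $z_1$ cannot lie on this arc. If it did, $z_2$ would be near $X$, with the same values of $\mu$ and $E$ and with $g_2>0$. Decreasing $g_2$ to zero at fixed $(\theta,E)$ would give a point of $\cW^u$ on the same level set with larger $\mu$. For large $M_0$ the arc cuts across the thin annulus $\{g=0,\ 0<h\le C\eta^{M_0}\}$ in which $z_1$ moves. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:curve}, only (1) remains. Fix $M_0$, take $M\gg M_0$, and let $\cC'$ be the component of the given pulse in $\cM$. By Theorem~\ref{thm:cross} and Lemma~\ref{lem:M}, each sum $x_j+x_{j+1}$ varies on $\cC'$ by at most a constant $C_1$. With Lemma~\ref{lem:first}, this shows that all positions are bounded, so $\cC'$ is compact. It also gives
\begin{equation}\label{Lengths}
N_1\ge M-C_1-4,\qquad N_{j-1}+N_j\ge2M-2C_1\qquad\text{on }\cC'.
\end{equation}
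Since $g_1=0$ and $h_1=O(\eta^M)$, we have
\begin{equation}\label{Range}
\min\nu-C\eta^M\le\mu\le\max\nu+C\eta^M\qquad\text{on }\cC',
\end{equation}
where the extrema are those of $\nu(\theta)$.

Suppose that $N_i=M_0$ at some point of $\cC'$, and let $\xi$ be the value of $x_i$ there. By \eqref{Lengths}, $i\ge2$. The quantity $N_i+2x_i$ varies by at most $C_1$, so $x_i\le\xi-1$ at the given pulse. By connectedness, $x_i$ takes every value in $[\xi-1,\xi]$. We can therefore find a pulse in $\cC'$ with any prescribed phase $\theta_i$ and with $N_i\le M_0+C_1+2$.

For this pulse, \eqref{gh} and \eqref{Lengths} show that one of $g_i,h_i$ exceeds a positive constant depending only on $M_0$, while the other is $O(\eta^M)$. By Lemma~\ref{lem:sign}, we can choose $\theta_i$ to be a global extremum at which increasing the former moves $\mu$ out of $[\min\nu,\max\nu]$. This contradicts \eqref{Range} when $M$ is large, and the choice of $M$ involves neither $i$ nor $k$.

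Hence $\cC'$ lies in the interior of $\cM$. As a compact component of a locally compact space, it has arbitrarily small neighbourhoods that are compact and open. So $\cC'$ is a component of $\cH$.
\end{proof}

\subsection{Mirrors on the Square Lattice}\label{sec:mirror}

We write $z=(x,y)\in\Z^2$. The difference $Y$ of two solutions of \eqref{Steady} with values in $[0,1]$ satisfies
\begin{equation}\label{Lin}
d\Delta Y+qY=0,
\end{equation}
where $q(z)$ is the average of $f_u$ between the two values. We have $|q|\le1$, and $q<0$ where both values are at most $\mu/4$. We use two standard facts. A nonnegative supersolution on a connected set is positive or zero. If there is a positive solution on a set, then
\begin{equation}\label{Form}
\sum qv^2\le d\sum|\nabla v|^2
\end{equation}
for all $v\in\ell^2$ supported in that set.

Let $e$ be one of $(1,0)$, $(0,1)$, $(\frac12,\pm\frac12)$. For $c\in\frac12\Z$, the reflection $z\mapsto z^c$ in the \emph{mirror} $e\cdot z=c$ preserves $\Z^2$. For $(U,\mu)\in\cS_2$, set
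\[
W^c(z)=U(z^c)-U(z),\qquad e\cdot z<c.
\]
Let $K$ be a finite set outside which $U<\mu/4$. A negative minimum of $W^c$ cannot occur outside $K$. So if $W^c\geq0$ on the part of $K$ in the half-plane, then $W^c$ is positive or zero. It follows that $W^c>0$ is an open condition on $\cS_2$, and that it holds for all $c\ll0$, locally uniformly. The same is true of $W^c<0$ and $c\gg0$.

Let $c_-$ be the least $c$ for which $W^c>0$ fails, and $c_+$ the greatest $c$ for which $W^c<0$ fails. We call $U$ \emph{wide} in the direction $e$ if $c_-<c_+$.

\begin{lem}\label{lem:wide}
The solutions that are wide in a given direction form an open and closed subset of $\cS_2$, on which $c_\pm$ are locally constant and $W^{c_\pm}$ take both signs. A multi-localized solution is wide in one of the two axis directions.
\end{lem}

\begin{proof}
Under a small perturbation $c_-$ cannot decrease and $c_+$ cannot increase. So the solutions that are not wide form an open set.

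Put $c=c_-$ and suppose that $W^c\le0$. Restrict $U$ to a lattice line perpendicular to the mirror, and view it as a function $u(s)$ of $s=e\cdot z$. For $s\ge c$, the inequalities $W^{c-1/2}>0\ge W^c$ give
\[
u(s)>u(2c-1-s)\ge u(s+1).
\]
If $c'>c$ and $s<c'$, put $s^*=\max(s,2c-s)$. Then $u(2c'-s)<u(s^*)\le u(s)$. Hence $c_+\le c_-$. For a wide solution, $W^{c_-}$ therefore has a positive value. It is not positive everywhere, so it also has a negative value. The same holds for $W^{c_+}$. Taking both signs is an open condition, which proves the first assertion.

Suppose that $U$ is wide in neither axis direction. Then from any site we can walk, with $U$ increasing, to a fixed block of at most $2\times2$ sites. So all sets $\{U>t\}$ are connected when diagonal steps are allowed.
\end{proof}

Fix a component $\cC$ as in Theorem~\ref{thm:plane}. We may assume that it is wide in the $x$-direction. We \emph{centre} a solution by translating a point where it is maximal to the origin. A maximum lies in $c_--\frac12\le e\cdot z\le c_++\frac12$, and in each of the four directions $c_+-c_-$ is constant on $\cC$ or nonpositive throughout. So there is $D$ such that all centred solutions from $\cC$ satisfy
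\begin{equation}\label{Star}
\begin{gathered}
U(z)\le U(z^c)\ \text{ for every mirror at distance more than $D$ from the origin}\\
\text{and every $z$ on the far side of it.}
\end{gathered}
\end{equation}

A bounded function with this property tends to its infimum at infinity. Indeed, it has a limit along each row as $x\to\infty$, by monotonicity. The two diagonal families of mirrors show that the limit does not depend on the row. Distant vertical mirrors show that it is at most any value of the function. The same applies in the other three directions, and monotonicity makes the convergence uniform.

From now on $c_\pm$ and $W^c$ refer to the $x$-direction.

\begin{lem}\label{lem:alt}
Let $d>0$. Every sequence of centred solutions from $\cC$ has a subsequence that converges in $\cS_2$ or converges pointwise to $1$.
\end{lem}

\begin{proof}
Let $(U^j,\mu_j)\to(U,\mu)$ pointwise, and assume that $U\not\equiv1$. The limit of $U$ at infinity is a zero of $f$, hence $0$ or $\mu$. If it is $0$ and $\mu>0$, then $\mu\le U(0)<1$, so $(U,\mu)\in\cS_2$. The convergence is then uniform by \eqref{Star}. Otherwise $U\ge\mu$, so $U$ is bounded and superharmonic on $\Z^2$, and $U\equiv\mu<1$.

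Suppose that $U\equiv\mu>0$. The function $U^j(x+1,y)-U^j(x,y)$ is a positive solution of \eqref{Lin} for $x<-D-1$, and its coefficient $q$ tends to $\mu(1-\mu)>0$ pointwise. This contradicts \eqref{Form} on a large square.

It remains to exclude $\delta_j:=U^j(0)\to0$. We have $\mu_j\le\delta_j$, and may assume that $\mu_j/\delta_j\to\kappa\in[0,1]$. Put $R_j=\sqrt{d/\delta_j}$. By the interior gradient estimate for the discrete Laplacian \cite{Brandt}, a subsequence of $U^j(R_j\,\cdot)/\delta_j$ converges locally uniformly to a solution of
\[
\Delta Q+Q(Q-\kappa)=0\ \text{ in }\R^2,\qquad 0\le Q\le Q(0)=1.
\]
It satisfies \eqref{Star} with $D=0$. So $Q$ is even in $x$ and tends at infinity to its infimum, which is $0$ or $\kappa$.

If the infimum is $\kappa$, then $Q$ is superharmonic and $Q\equiv1=\kappa$. The coefficient $q$ of the previous paragraph then exceeds $\delta_j/2$ on squares of side $KR_j$, for any fixed $K$ and large $j$. This again contradicts \eqref{Form}. Hence $\kappa>0$ and $Q$ decays. Then $\partial_xQ$ is a positive Dirichlet eigenfunction of $\Delta+2Q-\kappa$ on $\{x<0\}$, with eigenvalue zero. Consequently every $\omega\in H^1_0(\{x<0\})$ with
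\begin{equation}\label{Ground}
\int|\nabla\omega|^2\le\int(2Q-\kappa)\omega^2
\end{equation}
is a multiple of $\partial_xQ$.

Let $w$ be the positive or the negative part of $W^{c_-}$, extended by zero. Both are nonzero by Lemma~\ref{lem:wide}. Both are subsolutions of \eqref{Lin}, so $d\sum|\nabla w|^2\le\sum qw^2$. After rescaling, $q/\delta_j\to2Q-\kappa$ locally uniformly, and by \eqref{Star} we have $q/\delta_j\le-\kappa/2$ outside a fixed ball.

Normalize $\sum w^2=R_j^2$. The piecewise linear interpolants of $w(R_j\,\cdot)$ are then bounded in $H^1$ and keep a fixed fraction of their mass in that ball. By Rellich's theorem and lower semicontinuity, the two parts have nonzero limits in $H^1_0(\{x<0\})$ that satisfy \eqref{Ground}, and whose product vanishes. Two nonzero multiples of $\partial_xQ$ cannot have this property.
\end{proof}

\subsection{The Critical Flat Front}\label{sec:flat}

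From now on $d$ is small and fixed. Constants in terms of the form $O(d^a)$ are absolute.

For $(s,\mu)/\sqrt d$ near $(1,2)$, we solve the one-dimensional equation \eqref{Steady} at all sites $y\ne0$, with the value $s$ prescribed at $y=0$. Divide the unknowns at $y>0$ by $\sqrt d$ and apply the implicit function theorem with parameter $\sqrt d$. This gives a solution $\Phi^{s,\mu}$ that equals $1-O(d)$ for $y<0$ and $O(d)$ for $y>0$. Since $f_u<0$ in both ranges, it takes values in $(0,1)$ and tends exponentially to $1$ and $0$. The equation at $y=0$ reads
\[
\chi(s,\mu):=f(s,\mu)+d\big(\Phi^{s,\mu}(1)+\Phi^{s,\mu}(-1)-2s\big)=0.
\]
In the variables $(\tilde s,\tilde\mu)=(s,\mu)/\sqrt d$, we have $\chi/d=\tilde s^2-\tilde\mu\tilde s+1+O(\sqrt d)$ in $C^2$. So there is a fold $(s_*,\mu_*)=(\sqrt d,2\sqrt d)+O(d)$, and
\begin{equation}\label{Fold}
\chi(s,\mu)\ge0\ \text{ for }\mu\le\mu_*,\quad\text{with equality only at }(s_*,\mu_*).
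\end{equation}

Set $\Phi=\Phi^{s_*,\mu_*}$, $\phi=\partial_s\Phi^{s,\mu_*}|_{s=s_*}$, $q_*=f_u(\Phi,\mu_*)$, and
\[
L_0=d\Delta_y+q_*,\qquad\cL=d\Delta_x+L_0.
\]
Then $L_0\phi=0$ and $\phi(0)=1$. The maximum principle gives $0<\phi(y)\le(2d)^{|y|}$ for $y<0$ and $0<\phi(y)\le d^{y/2}$ for $y>0$. Thus $0$ is the top of the spectrum of $L_0$ on $\ell^2(\Z)$, and it is simple and isolated. Since $f_{uu}\ge1$ on $[0,\frac16]$ and $|f_{uu}|\le4$ on $[0,1]$,
\[
\beta:=\frac{1}{2d\|\phi\|_2^2}\sum_yf_{uu}(\Phi,\mu_*)\phi^3>0.
\]
A positive solution $Y$ of \eqref{Lin} on $\Z^2$ changes by a factor of at most $2/d$ between neighbouring sites. Hence
\begin{equation}\label{Harnack}
\sum_{y<0}\phi(y)^2\,Y(x,y)\le O(d)\,Y(x,0).
\end{equation}

\begin{lem}\label{lem:flat}
Let $U:\Z^2\to[0,1]$ solve \eqref{Steady} with $\mu=2\sqrt d+O(d)$ and $\mu\le\mu_*$. Suppose that $U$ equals $1-O(d)$ for $y<0$, equals $\sqrt d+O(d^{3/4})$ for $y=0$, and equals $O(d)$ for $y>0$. Then $\mu=\mu_*$ and $U(x,y)=\Phi(y)$.
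\end{lem}

\begin{proof}
Let $s=\inf_xU(x,0)$. The maximum principle on $y>0$ and on $y<0$ gives $U\ge\Phi^{s,\mu}$. Evaluating \eqref{Steady} along a minimizing sequence in the row $y=0$ gives $\chi(s,\mu)\le0$. By \eqref{Fold}, $\mu=\mu_*$ and $Y=U-\Phi\geq0$.

Suppose that $Y>0$. Its coefficient satisfies $q-q_*\ge Y/2$ for $y\ge0$ and $q-q_*\ge-2Y$ for $y<0$. By \eqref{Harnack}, $\sum_y(q-q_*)\phi^2>0$ for each $x$. But \eqref{Form}, with $v=\rho(x)\phi(y)$, gives
\[
\sum_x\rho^2\sum_y(q-q_*)\phi^2\le d\|\phi\|_2^2\sum_x|\nabla\rho|^2.
\]
This fails for $\rho(x)=(1-|x|/R)_+$ and large $R$.
\end{proof}

\begin{lem}\label{lem:liouville}
A bounded function $Z$ on $\Z^2$ with $\cL Z\ge0$ is a constant multiple of $\phi(y)$.
\end{lem}

\begin{proof}
The function $\sum_y\phi Z$ of $x$ is convex and bounded, hence constant. So $\sum_y\phi\,\cL Z=0$, and $\cL Z=0$. The maximum principle off the row $y=0$ gives $|Z|\le C\phi$. Let $n(x)$ be the $\ell^2$-norm of the part of $Z(x,\cdot)$ orthogonal to $\phi$. The spectral gap gives $\Delta n\ge cn$ with $c>0$. Since $n$ is bounded, it vanishes.
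\end{proof}

Let $B(R)=\{|x|,|y|\le R\}$. The next lemma describes a long edge of a patch.

\begin{lem}\label{lem:edge}
Let $(U^j,\mu_j)$ solve \eqref{Steady}, with $0\le\varepsilon_j:=\mu_*-\mu_j\to0$. Suppose that $R_j\to\infty$ and $\sup_{B(R_j)}|U^j-\Phi|\to0$. Then $\varepsilon_j=O(R_j^{-4})$ and, along a subsequence,
\[
R_j^2\big(U^j(x,y)-\Phi(y)\big)-\zeta(x/R_j)\phi(y)\to0\quad\text{uniformly on }B(R_j/4),
\]
where
\begin{equation}\label{ODE}
\zeta''+\beta\zeta^2+\alpha=0\quad\text{for some }\alpha\ge0.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $j$. Suppose first that $r\to\infty$, that $r^4\varepsilon$ is bounded, and that $Z=r^2(U-\Phi)$ is bounded on $B(Kr)$ for a fixed $K$. Then
\begin{equation}\label{ZEq}
\cL Z=-r^{-2}\big(\tfrac12f_{uu}(\Phi,\mu_*)Z^2+r^4\varepsilon\,\Phi(1-\Phi)+o(1)\big).
\end{equation}
Consider pointwise limits of $Z$ around base points in $B(Kr/2)$. If the base points have bounded $y$, the limit is a multiple of $\phi$ by Lemma~\ref{lem:liouville}. If $|y|\to\infty$, the limit is zero, because $q_*$ tends to negative constants. Hence
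\[
Z-\bar Z(x)\phi(y)\to0\ \text{ uniformly on }B(Kr/2),\qquad\bar Z(x):=\|\phi\|_2^{-2}\sum_{|y|\le Kr/2}\phi Z.
\]
Sum \eqref{ZEq} against $\phi$. The truncation error is exponentially small in $r$, so $r^2\Delta\bar Z=-\beta\bar Z^2-\alpha_j+o(1)$, where $\alpha_j$ is a fixed positive multiple of $r^4\varepsilon$. By the Arzel\`a--Ascoli theorem, a subsequence of $\bar Z(r\,\cdot)$ converges to a solution of \eqref{ODE}.

To apply this with $r=R$ and $K=\frac12$, it suffices to bound
\[
\Theta=\max_{z\in B(R)}(R-|z|_\infty)^2|U-\Phi|(z)\qquad\text{and}\qquad\Theta'=R^2\sqrt\varepsilon.
\]
Suppose that $\max(\Theta,\Theta')\to\infty$. If $\Theta\ge\Theta'$, let $z_0$ be a maximizer and put $r=|U-\Phi|(z_0)^{-1/2}$. Otherwise let $z_0=0$ and $r=\varepsilon^{-1/4}$. In both cases $r\to\infty$, $r^4\varepsilon\le1$, and $|Z|\le4$ on a box around $z_0$ whose radius divided by $r$ tends to infinity. In the first case $|Z(z_0)|=1$, so $z_0$ stays at bounded distance from the row $y=0$.

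The first part of the proof now gives a bounded solution of \eqref{ODE} on $\R$ with $\zeta\not\equiv0$ or $\alpha>0$. But a bounded concave function is constant, and then $\beta\zeta^2+\alpha=0$. This is a contradiction.
\end{proof}

\subsection{Large Patches}\label{sec:large}

\begin{lem}\label{lem:large}
No sequence of centred solutions $(U^j,\mu_j)$ from $\cC$ with $\mu_j\le\mu_*$ converges pointwise to $1$.
\end{lem}

\begin{proof}
Suppose that there is such a sequence. We pass to subsequences freely and drop the index $j$.

\emph{Step 1: the patch is a rectangle.} Since $|f(U,\mu)|\le4d$, we have $U=1-O(d)$ on $A=\{U>\frac12\}$ and $U=O(\sqrt d)$ elsewhere. At a site outside $A$ with $n$ neighbours in $A$,
\[
U(\mu-U)=d\big(n+O(\sqrt d)\big).
\]
The left side is at most $\mu_*^2/4=d+O(d^{3/2})$. So $n\le1$, and $n=1$ implies $\mu=2\sqrt d+O(d)$ and $U=\sqrt d+O(d^{3/4})$.

The set $A$ contains $B(D+1)$. By \eqref{Star}, we can walk from any site to this box with $U$ nondecreasing. So $A$ is connected. It has no re-entrant corner, so it is a rectangle. A walk from a site with $n=0$ passes through a site with $n=1$, and the displayed equation then gives $U=O(d)$ where $n=0$. Both side lengths of $A$ tend to infinity. By \eqref{Star} its centre is bounded, and the diagonal mirrors show that its side lengths differ by a bounded amount.

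Translate so that $A=\{1\le x\le L,\ -L'\le y\le-1\}$. Since $c_-<c_+$, we may assume, after reflecting in $x$, that $c:=c_-$ lies to the left of the centre of $A$. Then $2c=L+1-a$ for a fixed integer $a\ge1$. Taking pointwise limits and using Lemma~\ref{lem:flat}, we see that $\mu\to\mu_*$. We also see that $U-\Phi\to0$ at points with $1\le x\le L$ and $y\ge-L'$, as $\min(x,L-x,y+L')\to\infty$. When $|y|\to\infty$ this follows from the maximum principle.

\emph{Step 2: the negative part of $W^c$.} Let $w=\max(-W^c,0)$ for $x<c$, extended by zero. It is a nonzero subsolution of \eqref{Lin} on $\Z^2$. Because $W^{c-1/2}>0$, on the support of $w$ we have
\begin{equation}\label{Squeeze}
U(x-1,y)<U(2c-x,y)<U(x,y).
\end{equation}
The reflection maps the part of $A$ with $x<c$, and the sites adjacent to its left side, into $A$. By Step~1, $q\le-\sqrt d$ on the support of $w$, except possibly on the two rows adjacent to the top and bottom of $A$.

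Let $\rho(x)=(1+x_+)^{1/2}$, which satisfies $\Delta\rho\le\rho$. At a maximum point of $w/\rho$ we have $d\Delta\rho+q\rho\ge0$, so this point lies on one of the two rows. Reflecting in $y$ if necessary, we may take it to be $(R,0)$ with $1\le R<c$.

\emph{Step 3: $R\to\infty$.} Let $P$ and $P'$ be the pointwise limits of $U(x,y)$ and $U(2c-x,y)$. They are corner solutions at $\mu_*$, close to $1$ on $\{x\ge1,\,y<0\}$ and $\{x\ge1-a,\,y<0\}$ respectively. It suffices to show that $P'>P$, since then $w$ eventually vanishes on any bounded set.

Both functions are nondecreasing in $x$. By Lemma~\ref{lem:flat} they tend to $\Phi$ as $x\to\infty$. So $\Phi-P$ and $\Phi-P'$ are positive, and their mean $Y$ satisfies \eqref{Harnack}. Let $q$ be the coefficient of $P-P'$, and fix $x\ge1$. Then $q-q_*\le-Y$ for $y\ge0$, while $q-q_*\le4Y=O(d)$ for $y<0$.

Write $v\in\ell^2(\Z)$ as $v(0)\phi+v'$, so that $v'(0)=0$. Then $\langle L_0v,v\rangle=\langle L_0v',v'\rangle\le-\frac12\sum_{y<0}v'^2$, and \eqref{Harnack} gives
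\[
\langle(d\Delta_y+q)v,v\rangle\le-\tfrac12\sum_{y<0}v'^2+8\sum_{y<0}Y\big(v'^2+v(0)^2\phi^2\big)-Y(x,0)v(0)^2\le0.
\]

On the support of the subsolution $(P-P')_+$ we have $q\le-\sqrt d$, unless $y=0$ and $x\ge1$. So it decays exponentially in $y$, uniformly in $x$. Let $n(x)$ be its $\ell^2$-norm in $y$. The last estimate and the Cauchy--Schwarz inequality give $\Delta n\ge0$ for $x\ge1$, while $d\Delta n\ge\sqrt d\,n$ for $x\le0$. Since $n$ is bounded, it vanishes. Thus $P'\ge P$, and the inequality is strict because $P'\ne P$.

\emph{Step 4: the limit along the edge.} Let $b=\lim c/R\in[1,\infty]$. Since $L,L'=2c+O(1)$, Step~1 lets us apply Lemma~\ref{lem:edge} on boxes of radius comparable to $R$, centred on the row $y=0$. We find that $\mu_*-\mu=O(R^{-4})$ and
\[
R^2(U-\Phi)=\zeta(x/R)\phi(y)+o(1),
\]
locally uniformly for $t=x/R\in(0,2b)$. Here $\zeta$ solves \eqref{ODE} on $(0,2b)$ and is nondecreasing on $(0,b)$. By \eqref{Squeeze}, on the support of $w$ in these boxes its coefficient is
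\[
q=q_*+R^{-2}\big(f_{uu}(\Phi,\mu_*)\zeta\phi+o(1)\big).
\]

Normalize $w(R,0)=1$, so that $w\le\rho(x)/\rho(R)$. Define $\bar w$ as we defined $\bar Z$ in Lemma~\ref{lem:edge}. By Lemma~\ref{lem:liouville}, $w-\bar w(x)\phi(y)\to0$ for each $y$, locally uniformly in $t$. Summing $d\Delta w+qw\ge0$ against $\phi$ gives
\[
R^2\Delta\bar w+2\beta\zeta\bar w\ge-o(1).
\]
The functions $\bar w(R\,\cdot)$ are thus locally bounded, with second difference quotients bounded below. They converge locally uniformly to a locally Lipschitz function $\omega$ on $(0,2b)$ such that
\[
\omega''+2\beta\zeta\omega\ge0,\qquad0\le\omega(t)\le\sqrt t,\qquad\omega(1)=1,
\]
and $\omega(b)=0$ if $b<\infty$.

If $b=\infty$, then $\zeta\le0$, since otherwise $\zeta''$ would eventually stay below a negative constant and $\zeta$ could not be nondecreasing. So $\omega$ is convex, which is incompatible with $0\le\omega\le\sqrt t$ and $\omega(1)=1$.

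If $b<\infty$, let $v=1$ when $\zeta\equiv0$, and $v=\zeta'$ otherwise. By \eqref{ODE}, $v$ is a positive nonincreasing solution of $v''+2\beta\zeta v=0$ on $(0,b)$. The function $v\omega'-v'\omega$ is nondecreasing there, and its limit at $b$ is at most zero. So $\omega/v$ is nonincreasing. It tends to $0$ as $t\to0$, so $\omega\equiv0$ on $(0,b]$. This contradicts $\omega(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We use the flat front as a barrier on $\cS_2^+=\cS_2\cap\{\mu\ge\mu_*\}$. Each $U$ in this set is a subsolution at $\mu_*$. Suppose that $U(x,y)\le\Phi(y-n)$ on a finite set outside which $U<\mu_*/4$. By the maximum principle the inequality then holds everywhere, and strictly. So it defines an open and closed subset of $\cS_2^+$. It holds for large $n$, and it forces $U<\mu_*$ for $y\ge n$. The least such $n$ is therefore locally constant on $\cS_2^+$.

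Add the four numbers obtained in this way from the four axis directions. The sum $\tau(U)$ is locally constant on $\cS_2^+$, is invariant under translations, and bounds the diameter of $\{U>\frac12\}$.

By Lemmas~\ref{lem:alt} and \ref{lem:large}, the centred solutions from $\cC$ with $\mu\le\mu_*$ form a relatively compact subset of $\cS_2$. So $\tau\le\tau_0$ on $\cC\cap\{\mu=\mu_*\}$ for some $\tau_0$. The set $\cC\cap\cS_2^+\cap\{\tau>\tau_0\}$ is then open and closed in $\cC$. Either it is empty, or it is all of $\cC$ and $\tau$ is constant. In both cases $\tau$ is bounded on $\cC\cap\cS_2^+$.

Hence no centred sequence from $\cC$ converges pointwise to $1$. By Lemma~\ref{lem:alt}, each has a subsequence that converges in $\cS_2$. By Lyapunov--Schmidt reduction, $\cS_2$ is locally a finite-dimensional analytic set, and so it is locally connected. The limit therefore lies in a translate of $\cC$.
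\end{proof}

\section{Discussion}\label{sec:disc}

The difference between single pulses and multi-pulses comes from reflection symmetry. Along a branch, only the middle extremum of a profile can move, and it can do so only by passing through a symmetric state. For the Nagumo equation on $\Z$, this settles the compactness of multi-pulse branches at every coupling strength. For general maps it has to be combined with an analysis of the outermost folds of the heteroclinic loop.

Several questions remain. We have not classified the singular points of the components, so our results complement the description of pitchfork bifurcations in \cite{B} and do not reprove it. We do not know whether Hypothesis~\ref{h4} can be dropped for smooth maps; it is used only in Lemma~\ref{lem:first}. Finally, the planar conjecture remains open for $d\ge d_0$, and we have not computed $d_0$. Lemma~\ref{lem:alt} holds for every $d$, and shows that compactness modulo translations could fail only if the state $U=1$ invades the whole lattice along the branch. We exclude this by using the fact that large patches at $\mu\le\mu_*$ are rectangles, which relies on weak coupling.

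\end{document}
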